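\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sg}{\sigma}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\PB}{\mathit{PB}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Infinite families of knots and the Kauffman polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many hyperbolic knots whose Kauffman polynomials,
and those of their satellites of bounded degree, agree up to any given
$z$-degree. This solves a problem of Ito. We also obtain such families with
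the same HOMFLY polynomial and the same $Q$ polynomial, and with Kauffman
polynomials that agree to any given order along any finitely many members
of a Zariski dense set of curves.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Soon after the HOMFLY polynomial $P$ was discovered \cite{HOMFLY}, Kanenobu
\cite{Kan1} found infinitely many knots on which it takes the same value.
They are obtained by twisting two bands of one knot in opposite directions.
This idea has been varied many times, for instance by Watson \cite{Wat} and
recently by Matsushima \cite{Mat}. The unoriented polynomials have resisted
much longer. For the polynomial $Q$ of Brandt, Lickorish, Millett and Ho
\cite{BLM}, an infinite family was given by Miyazawa \cite{Miy2}. For the
Kauffman polynomial $F$ \cite{Kau} there are arbitrarily large finite
families, coming from mutants or from 2-bridge knots \cite{Kan2}. Kanenobu's
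question whether there is an infinite one \cite[problem 1.91]{Kirby} is open.

One may ask for less, and compare only the coefficients of the first few
powers of the variable $z$. Kawauchi \cite{Kaw} and Miyazawa \cite{Miy1}
showed that any finite number of these \emph{coefficient polynomials} of $P$
of a given knot are shared by infinitely many knots. Ito \cite{Ito3} extended
this to braided satellites of bounded degree. His proof uses that the span of
$P$ in the other variable is bounded in terms of the braid index. For $F$ the
corresponding bound involves the arc index, and there are only finitely many
knots of given arc index. Ito therefore left open the problem to construct
infinitely many knots with the same (braided satellite) Kauffman polynomial
up to a given $z$-degree; see \cite[\S4]{Ito3} and Problem \ref{pI} below.

Our first aim is to solve this problem. The patterns need not be braided.

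\begin{thm}\label{thA}
For every knot $K$ and all integers $N,w\ge1$ there are infinitely many
hyperbolic knots $K'$ with the following property. For every pattern of degree
at most $w$, the satellites of $K$ and $K'$ have the same first $N$ Kauffman
coefficient polynomials.
\end{thm}

This is a statement about the line $z=0$. Our main result replaces that line
by many others, and keeps at the same time the \emph{entire} polynomials $P$
and $Q$ fixed. We state it for the Dubrovnik form $D(a,z)$ of the Kauffman
polynomial, which is recalled in \S\ref{S2}.

\begin{thm}\label{thB}
Let $N,w\ge1$, and let $f$ be any finite product, with repetitions allowed,
of polynomials
\begin{equation}\label{lines}
a-\zeta\quad(\zeta\ne\pm1)\qquad\text{and}\qquad
z-\xi+\xi^{-1}\quad(\xi\ne\pm i),
\end{equation}
where $\zeta$ and $\xi$ are roots of unity. There are infinitely many
hyperbolic $3$-bridge knots such that
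\begin{enumerate}
\item they have the same HOMFLY polynomial and the same $Q$ polynomial,
\item their polynomials $D$ are congruent modulo $f$ in $\bC[a^{\pm1},z]$, and
\item for every pattern of degree at most $w$, their satellites have the same
first $N$ Kauffman coefficient polynomials.
\end{enumerate}
\end{thm}

By part (1), the Alexander, Jones, HOMFLY and $Q$ polynomials together do not
determine a hyperbolic knot up to finitely many possibilities. The theorems
of Kanenobu and Miyazawa quoted above give this for $P$ and for $Q$
separately. We stress that we do \emph{not} settle Kanenobu's question on $F$
itself. It is in fact the full Kauffman polynomial that tells the knots of
Theorem \ref{thB} apart.

The proof of Theorem \ref{thB} rests on an exact formula, Proposition
\ref{pF}. To each element $g$ of a free group of rank two we assign a twist
family of Kanenobu's type. The change of the Kauffman polynomial along this
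family turns out to be governed by one matrix coefficient of $g$ in a
$2$-dimensional representation. This representation is faithful, but it
acquires a kernel on each of the lines \eqref{lines}.

We fix notation in \S\ref{S2} and prove Theorem \ref{thA} in \S\ref{S3}. The
twist families are studied in \S\ref{S4}. In \S\ref{S5} we deduce Theorem
\ref{thB}, give examples, and explain the limits of the construction.

\section{The Kauffman polynomial and tangles}\label{S2}

A \emph{pattern} is an oriented link in a solid torus. Its \emph{degree} is
the least number of points in which it meets a meridian disk. Satellites are
formed with the zero framing.

Tangles are unoriented and carry the blackboard framing. A $(k,l)$-tangle has
$k$ ends at the bottom and $l$ at the top. We write $TT'$ for $T$ placed on
top of $T'$, and $T\otimes T'$ for $T$ placed to the left of $T'$. The trivial
braid on $k$ strands is $1_k$. We write $\sg_j$ for the Artin generators, and
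$\cup_j$ and $\cap_j$ for a cup and a cap in the positions $j,j+1$, with all
other strands vertical. Put $e_j=\cup_j\cap_j$. The index is omitted if there
are no other strands.

We take linear combinations of tangles over the field $\Bbbk=\bC(a,q)$, with
$z=q-q^{-1}$, modulo the \emph{Kauffman relations}. These say that
\[
\sg-\sg^{-1}=z\,(1_2-e),
\]
that a positive kink gives a factor $a$ (so $\sg\cup=a^{-1}\cup$ and
$\cap\sg=a^{-1}\cap$), and that a split trivial circle gives a factor
$\dl=1+(a-a^{-1})/z$. A link diagram $L$ then has a value $\br L\in\Bbbk$,
with $\br\varnothing=1$, and every $(1,1)$-tangle is a scalar; see
\cite{Kau,BW,Mur}. For a $(2,2)$-tangle $T$, let $\tr T$ be the value of its
braid-like closure.

If $L$ is oriented, with writhe $\operatorname{wr}(L)$ and $c$ components, its
\emph{Dubrovnik polynomial} is
\begin{equation}\label{ord}
D_L=a^{-\operatorname{wr}(L)}\br L/\dl\ \in\ z^{1-c}\,\bZ[a^{\pm1},z].
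\end{equation}
The \emph{first $N$ Kauffman coefficient polynomials} of $L$ are the
coefficients of $1,z,\dots,z^{N-1}$ in $z^{c-1}D_L$. One has
$D_L(a,z)=(-1)^{c-1}F_L(ia,-iz)$ and $Q_L(z)=F_L(1,z)$; for these facts see
\cite{Lic}. So $D$ and $F$ carry the same information, and $Q$ is determined
by $D$ modulo $a+i$.

The Kauffman relations give
\begin{equation}\label{quad}
\sg^2=1_2+z\sg-za^{-1}e .
\end{equation}
Hence $(\sg-a^{-1})(\sg-q)(\sg+q^{-1})=0$. For
$\lambda\in\{a^{-1},q,-q^{-1}\}$, let $E_\lambda$ be the polynomial in $\sg$
which projects to the eigenvalue $\lambda$. These are orthogonal idempotents
with sum $1_2$, and $E_{a^{-1}}=e/\dl$. Throughout,
\[
s\in\{q,-q^{-1}\},\qquad \bar s=-s^{-1},\qquad\text{so that}\quad s+\bar s=z .
\]
We have $\cap E_s=0$ and
$(s-\bar s)E_s=\sg-\bar s+(\bar s-a^{-1})e/\dl$. It follows that
\begin{equation}\label{ds}
d_s:=\tr E_s=\frac{a\dl-\bar s\dl^2+\bar s-a^{-1}}{s-\bar s}\ne0,
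\end{equation}
since the numerator has degree $2$ in $a$.

Let $W=\cup_2\cup$ be the $(0,4)$-tangle made of two nested cups. We will use
the isotopies
\begin{equation}\label{iso}
\begin{gathered}
\sg_2e_3\sg_2=\sg_3^{-1}e_2\sg_3^{-1},\qquad
\cap_1\sg_2\sg_1=\cap_1e_2=\cap_2,\\
(\sg\otimes1_2)W=(1_2\otimes\sg)W .
\end{gathered}
\end{equation}
Finally, let $\Delta_k^2$ be the full twist braid on $k$ strands. A full twist
of the framed strands can be pushed through any $(k,l)$-tangle $T$. This gives
\begin{equation}\label{twist}
a^l\Delta_l^2\,T=a^k\,T\Delta_k^2 .
\end{equation}

\section{Braid commutators and coefficient polynomials}\label{S3}

\subsection{Inserting pure braids}

This section answers the following.

\begin{problem}[Ito {\cite[\S4]{Ito3}}]\label{pI}
Construct infinitely many knots whose Kauffman polynomials, or those of their
braided satellites of bounded degree, agree up to a given $z$-degree.
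\end{problem}

We alter a knot by inserting a pure braid, as Stanford \cite{Sta} did for
Vassiliev invariants and Ito did for $P$. They use the lower central series of
the pure braid group $\PB_m$. We use its derived series
$\PB_m^{(1)}=[\PB_m,\PB_m]\supset\PB_m^{(2)}\supset\cdots$, which removes the
need for a bound on the $a$-span.

\begin{prp}\label{pS}
Let the knot $K'$ be obtained from a diagram of $K$ by inserting a braid
$\gm\in\PB_m^{(k)}$ into $m$ parallel strands, oriented in any way. Assume
$2^{k-1}\ge N+mw$. Then, for every pattern of degree at most $w$, the
satellites of $K$ and $K'$ have the same first $N$ Kauffman coefficient
polynomials.
\end{prp}

For a $(0,2n)$-tangle $T$, let $\ell(T)$ be the number of its closed
components. Let $\Lambda$ be the $\bZ[a^{\pm1},z]$-span of all the elements
$z^{\ell(T)}T$. Braids on $2n$ strands act on $\Lambda$, because they do not
change $\ell$.

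\begin{lem}\label{lL}
If $\gm\in\PB_{2n}^{(k)}$, $k\ge1$, then
$(\gm-1)\Lambda\subset z^{2^{k-1}}\Lambda$.
\end{lem}

\begin{proof}
Consider a crossing between two different components of a tangle $T$. Neither
of its smoothings has more closed components than $T$. So switching this
crossing alters $z^{\ell(T)}T$ by an element of $z\Lambda$.

Now let $\gm\in\PB_{2n}^{(1)}$. Any two of its strands have linking number
zero. The $n$ arcs of $T$ divide the strands of $\gm$ into $n$ pairs. Number
the pairs, and switch crossings between different pairs so that the pair with
the smaller number always passes over. In the resulting braid the pairs lie in
$n$ disjoint layers. Each layer is a pure $2$-braid with linking number zero,
so the whole braid is trivial. Only crossings between different components of
$\gm T$ were switched. Hence $z^{\ell(T)}(\gm T-T)\in z\Lambda$, which is the
case $k=1$.

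The braids with $(\gm-1)\Lambda\subset z^j\Lambda$ form a subgroup $G_j$. The
identity
\begin{equation}\label{comm}
\alpha\beta\alpha^{-1}\beta^{-1}-1=
\bigl((\alpha-1)(\beta-1)-(\beta-1)(\alpha-1)\bigr)\alpha^{-1}\beta^{-1}
\end{equation}
shows $[G_j,G_j]\subset G_{2j}$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pS}]
Take a pattern with $c$ components and degree $w'\le w$, and put $n=mw'$. A
diagram $L$ of the satellite of $K$ consists of the blackboard $w'$-parallel
of the diagram of $K$, the pattern cut open along a meridian disk, and full
twists that compensate for the writhe. Inserting $\gm$ does not change the
writhe. So a diagram $L'$ of the satellite of $K'$ is obtained from $L$ by
inserting the $w'$-parallel $\tilde\gm$ of $\gm$.

Taking parallels is a homomorphism $\PB_m\to\PB_n$. Thus
$\tilde\gm\in\PB_n^{(k)}$, and in particular $L$ and $L'$ have the same writhe.
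Bend the $n$ strands in question into $n$ nested cups $U$. Then $L=OU$ and
$L'=O(\tilde\gm\otimes1_n)U$ for a $(2n,0)$-tangle $O$ with at most $c$ closed
components.

For any $(0,2n)$-tangle $T$ the link $OT$ has at most $c+n+\ell(T)$
components. By \eqref{ord}, composition with $O$ therefore maps $\Lambda$ into
$z^{-c-n}\bZ[a^{\pm1},z]$. Lemma \ref{lL} now gives
\[
z^c\bigl(\br{L'}-\br L\bigr)\in z^{2^{k-1}-n}\,\bZ[a^{\pm1},z]
\subset z^N\bZ[a^{\pm1},z].
\]
Up to a power of $a$, the left side equals $z\dl\cdot z^{c-1}(D_{L'}-D_L)$.
Since $z\dl=z+a-a^{-1}$ is prime to $z$, the claim follows.
\end{proof}

\subsection{Hyperbolic examples}

To obtain distinct hyperbolic knots we follow Ito's argument in
\cite[\S3]{Ito3}. It uses these properties of the fractional Dehn twist
coefficient $\tau\colon B_m\to\mathbb Q$, $m\ge3$, which are collected there.
\begin{itemize}
\item[(a)] $|\tau(\alpha\beta)-\tau(\alpha)-\tau(\beta)|\le1$ and
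$\tau(\alpha^j)=j\tau(\alpha)$ \cite{Mal}.
\item[(b)] If $\beta$ closes to a knot of genus $r$, then
$|\tau(\beta)|\le r+2$ \cite{Ito1,IK}.
\item[(c)] If $\beta$ is pseudo-Anosov, $|\tau(\beta)|>1$, and $\beta$ closes
to a knot, then this knot is hyperbolic \cite{IK}.
\item[(d)] Every non-central normal subgroup of $B_m$ contains a pseudo-Anosov
braid with $\tau>1$ \cite{Ito2}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thA}]
Write $K$ as the closure of $\beta\in B_m$ with $m\ge3$, and choose $k$ with
$2^{k-1}\ge N+mw$. The group $\PB_m^{(k)}$ is normal in $B_m$, and is not
abelian since $\PB_m$ contains a free group of rank two. Take
$\gm\in\PB_m^{(k)}$ as in (d).

The curve graph of the punctured disk is hyperbolic, and its loxodromic
elements are the pseudo-Anosov braids \cite{MM}. Let $\gm^+$ and $\gm^-$ be the
attracting and repelling fixed points of $\gm$ on its boundary. If
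$\beta\gm^+\ne\gm^-$, put $\gm_0=1$. Otherwise let $\gm_0$ be a conjugate of
$\gm$ which does not fix $\gm^+$. In both cases $\beta\gm_0\gm^+\ne\gm^-$, so
by the usual ping-pong argument $\beta_j=\beta\gm_0\gm^j$ is pseudo-Anosov for
large $j$.

By (a) we have $\tau(\beta_j)\to\infty$. By (b) and (c), the closures of the
$\beta_j$ include infinitely many hyperbolic knots. Proposition \ref{pS}
applies to all of them, because $\gm_0\gm^j\in\PB_m^{(k)}$.
\end{proof}

\section{Twist families}\label{S4}

\subsection{The knots}

The \emph{hook} is the $(4,2)$-tangle
\[
h=\cap_1\,\sg_2\sg_3^2\sg_2 .
\]
Its strands $3$ and $4$ run to the top as a band. Its ends $1$ and $2$ are
joined by an arc which goes once around this band. From it we form the
$(2,4)$-tangle
\[
H=(h\otimes1_2)(1_2\otimes W).
\]
Here the top pairs of ends $(1,2)$ and $(3,4)$ are joined by a band, and the
two bottom ends are joined by an arc around that band. A twist slides along a
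band, and a capped band can be pulled out of the arc around it. This gives the
isotopies
\begin{equation}\label{hook}
h\sg_3=\sg h,\qquad \sg_1H=\sg_3H,\qquad
\cap\, h=\cap\otimes\cap,\qquad \cap_1H=\cup\,\cap .
\end{equation}

Let $\Phi$ be the free group on $x$ and $y$. We map it to $\PB_4$ by
\[
x\mapsto\sg_3^2,\qquad y\mapsto t:=(\sg_1\sg_2)^3=\Delta_3^2\otimes1_1 ,
\]
and use the same letter for $g\in\Phi$ and for its braid. The strands $1$ and
$2$ of $g$ form a (twisted) band, and $g$ commutes with $\sg_1$. Define
\[
K(g;m,n)=\text{the closure of }\ h\,g\,\sg_1^{2n}H\sg^{2m},
\qquad K_n(g)=K(g;-n,n).
\]
Following the strands, one sees that this is a knot. In each of the two twist
regions the strands are oppositely oriented, being joined by the cap of a
hook. So the writhe of the diagram $K_n(g)$ does not depend on $n$.

Let $\rho\colon\Phi\to GL_2(\bZ[a^{\pm1},z])$ be the representation
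\begin{equation}\label{rho}
\rho(x)=\begin{pmatrix}0&1\\1&z\end{pmatrix}^{2},\qquad
\rho(y)=\begin{pmatrix}a^{-2}&-z\\0&1\end{pmatrix},
\end{equation}
and consider its matrix coefficient
\[
M_g(s)=\begin{pmatrix}1&s\end{pmatrix}\rho(g)
\begin{pmatrix}-s\\1\end{pmatrix}.
\]

\begin{prp}\label{pP}
For fixed $g$, the knots $K_n(g)$ have the same HOMFLY polynomial. With the
exception of finitely many knot types, they are hyperbolic $3$-bridge knots.
\end{prp}

\begin{prp}\label{pF}
There are non-zero $C(q),C(-q^{-1})\in\Bbbk$, independent of $g$ and $n$, such
that
\begin{equation}\label{main}
\br{K_n(g)}-\br{K_0(g)}=\sum_{s\in\{q,-q^{-1}\}}(s^{-4n}-1)\,C(s)\,M_g(s).
\end{equation}
\end{prp}

\begin{proof}[Proof of Proposition \ref{pP}]
The first claim is proved as for Kanenobu's knots \cite{Kan1}. Each of
$K(g;m+1,n)$ and $K(g;m,n+1)$ has a crossing whose switch gives $K(g;m,n)$,
and these two crossings have the same sign. The oriented smoothing replaces
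the twist region by $e$. Disregarding framings, \eqref{hook} shows that the
two smoothed links are
\[
(\cap\otimes\cap)\,g\,\sg_1^{2n}H\cup\qquad\text{and}\qquad
(\cap\otimes\cap)\,g\,(\cup\otimes\cup).
\]
In both, the left cap slides down through $g$ along the band formed by the
strands $1$ and $2$. Using $\cap_1H=\cup\cap$, we see that both are trivial
$2$-component links. The skein relation gives
$P_{K(g;m+1,n)}=P_{K(g;m,n+1)}$, so $P_{K(g;m,n)}$ depends only on $g$ and
$m+n$.

Next draw the two closing strands on the left, and move the twists $\sg^{2m}$
onto them. Cut the knot along a horizontal sphere at the level of $g$. It
meets the knot in six points. Above it we have a braid followed by three caps.
Below it we have, apart from a braid, the two cups of $W$ and an arc which
comes down from the sphere, goes once around the band of $W$, and returns. This
arc can be drawn with one minimum and no maximum. So the bridge number is at
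most $3$.

By Schubert \cite{Sch}, a satellite of degree at least $2$ of a non-trivial
knot has bridge number at least $4$, and the bridge number minus one is
additive under connected sum. By Thurston \cite{Th}, a knot $K_n(g)$ which is
not a hyperbolic $3$-bridge knot is therefore trivial, a torus knot, a
$2$-bridge knot, or a sum of two $2$-bridge knots. Only finitely many of these
have a given Alexander polynomial: its degree bounds the parameters of a torus
knot, and the determinant bounds those of the $2$-bridge summands.
\end{proof}

\subsection{The Kauffman polynomial of the family}

We first evaluate the hook when its two bands carry different idempotents.

\begin{lem}\label{lh}
With $\kappa(s)=-z(1+s^{-2})(s^3+a^{-1})$, we have
\[
h\,(E_{\bar s}\otimes E_s)=\kappa(s)\,E_s\cap_2(E_{\bar s}\otimes E_s).
\]
\end{lem}

\begin{proof}
For a $(4,2)$-tangle $T$ put $[T]=E_sT(E_{\bar s}\otimes E_s)$. Since
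$h\sg_3=\sg h$, the left side of the claim is $[h]$. We have $[\cap_1]=0$, and
by \eqref{iso}
\[
[\cap_1e_2]=[\cap_2],\qquad
[\cap_1\sg_2]=[\cap_2\sg_1^{-1}]=-s\,[\cap_2].
\]
Expanding $\sg_3^2$ by \eqref{quad}, and using \eqref{iso} and the braid
relation, we obtain
\[
h=\cap_1\sg_2^2+z\cap_1\sg_3\sg_2\sg_3-za^{-1}\cap_1\sg_3^{-1}e_2\sg_3^{-1}.
\]
Inside the square brackets each of the outer factors $\sg_3$ becomes $s$.
Expanding also $\sg_2^2$ gives
\[
[h]=\bigl(-z(s+a^{-1})-zs^3-za^{-1}s^{-2}\bigr)[\cap_2]
=\kappa(s)[\cap_2].\qedhere
\]
\end{proof}

Now we find the representation $\rho$ among the $(2,4)$-tangles. Fix $s$ and
put
\[
u_1=(E_{\bar s}\otimes1_2)\cup_2E_s,\qquad u_2=\sg_3u_1 .
\]
Every $u$ in their span satisfies $\sg_1u=\bar su$ and $u\sg=su$.

\begin{lem}\label{lu}
We have
\[
\sg_3u_1=u_2,\qquad \sg_3u_2=u_1+zu_2,\qquad
tu_1=a^{-2}u_1,\qquad tu_2=u_2-zu_1 .
\]
So $g\in\Phi$ acts on the coefficients of a linear combination of $u_1,u_2$ by
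the matrix $\rho(g)$.
\end{lem}

\begin{proof}
Since $e_3\cup_2=\cup_3$, we have $e_3u_1=\cup_3E_{\bar s}E_s=0$. Thus the
second formula follows from \eqref{quad}, and also
$\sg_3^{-1}u_1=u_2-zu_1$. By \eqref{twist}, applied to the $(1,3)$-tangle
$1_1\otimes\cup$, we have $t\cup_2=a^{-2}\cup_2$. As $t$ commutes with $\sg_1$,
this gives the third formula.

For the last one we use the braid identity
$\Delta_4^2=\sg_3t\sg_3t\sg_1^{-2}$. By \eqref{twist},
$\Delta_4^2u_1=a^{-2}u_1\sg^2=a^{-2}s^2u_1$. On the other hand,
\[
\sg_3t\sg_3t\sg_1^{-2}u_1=a^{-2}\bar s^{\,-2}\sg_3tu_2=a^{-2}s^2\sg_3tu_2 .
\]
Hence $tu_2=\sg_3^{-1}u_1=u_2-zu_1$.
\end{proof}

Up to normalization, these are the matrices of the well-known $2$-dimensional
representation of the Hecke algebra of type $B_2$ \cite{Hoe}.

\begin{proof}[Proof of Proposition \ref{pF}]
Decomposing both twist regions into idempotents, we have
\[
\br{K_n(g)}=\sum_{\lambda,\mu}(\mu/\lambda)^{2n}\,c_{\lambda,\mu},\qquad
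c_{\lambda,\mu}=\tr\bigl(E_\lambda\,h\,g\,(E_\mu\otimes1_2)\,H E_\lambda\bigr).
\]
The terms with $\lambda=\mu$ do not depend on $n$. We claim that
$c_{a^{-1},s}=c_{s,a^{-1}}=0$. Indeed, $g$ commutes with $E_s\otimes1_2$, and
\eqref{hook} gives
\[
e\,h\,(E_s\otimes1_2)=\cup\,(\cap E_s\otimes\cap)=0,\qquad
e_1HE_s=(\cup\otimes\cup)\cap E_s=0 .
\]
As $(\bar s/s)^{2n}=s^{-4n}$, it remains to show that
$c_{s,\bar s}=C(s)M_g(s)$ with $C(s)\ne0$. Write
\[
c_{s,\bar s}=\varphi(g\eta),\qquad\text{where}\quad
\eta=(E_{\bar s}\otimes1_2)HE_s,\quad \varphi(u)=\tr(hu).
\]

We begin with $\eta$. Apply Lemma \ref{lh}, with $s$ and $\bar s$ exchanged, to
the hook in $H$. Then slide the lower idempotent $E_{\bar s}$ along $W$, and
note that $(\cap_2\otimes1_2)(1_2\otimes W)=\cup_2$. This yields
$\eta=\kappa(\bar s)(1_2\otimes E_{\bar s})u_1$. On the span of $u_1,u_2$ we
have $(\sg_3-s)(\sg_3-\bar s)=0$. So there $1_2\otimes E_{\bar s}$ acts as
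$(\sg_3-s)/(\bar s-s)$, and
\[
\eta=\frac{\kappa(\bar s)}{\bar s-s}\,(u_2-su_1).
\]
Next, $\varphi(u_2)=\tr(\sg hu_1)=\tr(hu_1\sg)=s\,\varphi(u_1)$. Together with
Lemma \ref{lu}, this gives
\[
c_{s,\bar s}=C(s)M_g(s),\qquad
C(s)=\frac{\kappa(\bar s)\,\varphi(u_1)}{\bar s-s}.
\]

To see that $\varphi(u_1)\ne0$, put $\psi(u)=\tr(\cap_2u)$. Closing one strand
of $E_{\bar s}$ gives the scalar $d_{\bar s}/\dl$, so
$\psi(u_1)=d_sd_{\bar s}/\dl$. By \eqref{twist} we have
$\cap_2t=a^{-2}\cap_2$. Applying $\psi$ to $tu_2=u_2-zu_1$, we find
\[
\psi(u_2)=\frac{z\,\psi(u_1)}{1-a^{-2}} .
\]
Finally Lemma \ref{lh} gives
\begin{align*}
\varphi(u_1)&=\kappa(s)\,\psi\bigl((1_2\otimes E_s)u_1\bigr)
=\kappa(s)\,\frac{\psi(u_2)-\bar s\,\psi(u_1)}{s-\bar s}\\
&=\frac{\kappa(s)\,d_sd_{\bar s}\,(a^2s+\bar s)}{\dl\,(a^2-1)(s-\bar s)},
\end{align*}
which is non-zero by \eqref{ds}.
\end{proof}

\section{Congruences and examples}\label{S5}

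\subsection{Choosing the braid}

By \eqref{main}, we have to choose $g$ so that $M_g$ is divisible by a given
polynomial without being zero. The second requirement is easy to meet.

\begin{lem}\label{lf}
The representation $\rho$ is faithful. If $g$ is not a power of $x$, then
$M_g(q)\ne0$, and each Kauffman polynomial occurs for at most two of the knots
$K_n(g)$, $n\in\bZ$.
\end{lem}

\begin{proof}
Specialize $a=1$ and $z=2i$. In the basis $(1,0)$, $(1,i)$ of $\bC^2$, the
matrices $-\rho(x)$ and $\rho(y)$ become
\[
\begin{pmatrix}1&0\\-2&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&2\\0&1\end{pmatrix}.
\]
These freely generate a free group \cite{San}, which has no torsion and so
does not contain $-1$. Hence $\rho$ is faithful.

The equation $M_g(q)=0$ says that $\rho(g)$ preserves the line spanned by
$(-q,1)$. By faithfulness, the stabilizer of this line is a solvable subgroup
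of $\Phi$, and thus cyclic. It contains $x$, which is not a proper power, so it
is generated by $x$.

If $M_g(q)\ne0$, then by \eqref{main} the condition that $\br{K_n(g)}$ has a
given value is a non-trivial equation of degree at most two in $q^{4n}$. It has
at most two solutions $n$. Since the writhe does not depend on $n$, the same
holds for $D$.
\end{proof}

Let $R=\bC[a^{\pm1},z]$. Call an irreducible $p\in R$ \emph{resonant} if the
reduction $\Phi\to GL_2(R/p)$ of $\rho$ is not injective.

The polynomials \eqref{lines} are resonant. Modulo $a-\zeta$, the matrix
$\rho(y)$ has the distinct eigenvalues $\zeta^{-2}$ and $1$, so it has finite
order. Modulo $z-\xi+\xi^{-1}$, the matrix whose square is $\rho(x)$ in
\eqref{rho} has the distinct eigenvalues $\xi$ and $-\xi^{-1}$, so $\rho(x)$
has finite order. We prove Theorem \ref{thB} for every product $f$ of resonant
polynomials.

\begin{proof}[Proof of Theorem \ref{thB}]
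Multiplying $f$ by the resonant polynomial $a+i$, we may assume that congruence
modulo $f$ implies equality of the $Q$ polynomials. Write
$f=\prod_jp_j^{\,n_j}$ with pairwise non-associate resonant $p_j$.

Extend the $p_j$-adic valuation of $\bC(a,z)$ to a valuation $\nu_j$ of
$\Bbbk$ with $\nu_j(p_j)=1$. It is non-negative on $\bC[a^{\pm1},q^{\pm1}]$,
since this ring is integral over $R$. Choose an integer $r\ge1$ such that
\[
r+\nu_j\bigl(C(s)/\dl\bigr)\ge n_j\qquad\text{for all $j$ and both $s$.}
\]
This choice does not involve $g$. Choose also $k$ with $2^{k-1}\ge N+4w$.

In $\Phi$, centralizers of non-trivial elements are cyclic, while non-trivial
normal subgroups are not. So any two non-trivial normal subgroups have a
non-trivial commutator subgroup, and hence a non-trivial intersection.
(Intersections of normal subgroups are used similarly in \cite{Long,Ito3}.)
Let $\Psi_j(l)$ be the kernel of $\rho$ modulo $p_j^{\,l}$. By assumption
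$\Psi_j(1)\ne1$, and \eqref{comm} gives
$[\Psi_j(l),\Psi_j(l)]\subset\Psi_j(2l)$. Thus all $\Psi_j(l)$ are non-trivial,
and so is the normal subgroup
\[
\Psi=\Phi^{(k)}\cap\bigcap_j\Psi_j(r).
\]
As $\Psi$ is not cyclic, we can take $g\in\Psi$ which is not a power of $x$.

By Lemma \ref{lf} and Proposition \ref{pP}, the $K_n(g)$ include infinitely
many hyperbolic $3$-bridge knots, and all of them have the same HOMFLY
polynomial.

Since $\rho(g)\equiv1$ modulo $p_j^{\,r}$ and $M_1(s)=0$, we have
$\nu_j(M_g(s))\ge r$. By \eqref{main} and the choice of $r$,
\[
\nu_j\bigl(D_{K_n(g)}-D_{K_0(g)}\bigr)\ge n_j\qquad\text{for all $j$.}
\]
The difference lies in $R$, so it is divisible by $f$. This proves (1) and (2).

For (3), observe that $K_n(g)$ arises from $K_n(1)$ by inserting a braid in
$\PB_4^{(k)}$. By \eqref{hook} we have
$h\sg_1^{2n}H\sg^{-2n}=\sg^{2n}hH\sg^{-2n}$, so the knot $K_n(1)$ does not
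depend on $n$. Now apply Proposition \ref{pS}.
\end{proof}

\subsection{Examples and remaining questions}

\begin{exam}
For part (1) of Theorem \ref{thB} alone one can take $g=y^2$. Indeed,
$\rho(y^2)\equiv1$ modulo $a^2+1$, and the formulas in the proof of Proposition
\ref{pF} show that $C(s)/\dl$ has no pole along $a=\pm i$. So the closures of
\[
h\,(\sg_1\sg_2)^6\,\sg_1^{2n}\,H\,\sg^{-2n},\qquad n\in\bZ,
\]
all have the same $P$ and the same $Q$. Each knot occurs at most twice in this
list, and all but finitely many are hyperbolic.
\end{exam}

\begin{exam}
There are resonant polynomials other than \eqref{lines}. Modulo either of
$a-a^{-1}\pm z$ we can take $s=\mp a$, and then $M_y(s)=s^{-1}-sa^{-2}$
vanishes. So the reduction of $\rho$ has an invariant line, and its image is
solvable. Next, let $1\ne g\in\Phi$ and let $\theta$ be a rational number which
is not an integer. Then every irreducible factor of
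\[
\bigl(\operatorname{trace}\rho(g)\bigr)^2-4\cos^2(\pi\theta)\det\rho(g)
\]
is resonant. Modulo such a factor the eigenvalues of $\rho(g)$ have ratio
$e^{\pm2\pi i\theta}$, so a non-trivial power of $\rho(g)$ is scalar, whereas
$\Phi$ has trivial center. Theorem \ref{thB} holds for all these curves too.
\end{exam}

\begin{rem}
The method has two definite limits. First, the proof of Lemma \ref{lf} shows
that $\rho$ stays faithful at $(a,z)=(1,2i)$, and so at all four points
$(\pm1,\pm2i)$. The lines excluded in \eqref{lines} are therefore not resonant.
Second, no choice of $g$ answers Kanenobu's question. By Lemma \ref{lf}, the
Kauffman polynomial of $K_n(g)$ is constant only when $g$ is a power of $x$,
and then \eqref{hook} shows that the knots themselves are all the same.
\end{rem}

Among the one-variable specializations of $F$, the next case after the Jones
and $Q$ polynomials is the $3$-dimensional colored Jones polynomial, which is
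obtained by putting $a=q^2$. Here the following is open; compare
\cite[\S1]{Ito3}.

\begin{question}
Are there infinitely many knots with the same polynomial $D(q^2,q-q^{-1})$?
\end{question}

\end{document}
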